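\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{remark}[prop]{Remark}
\newenvironment{rema}{\begin{remark}\rm}{\end{remark}}
\newenvironment{proo}{{\flushleft\it Proof.}}{\hfill$\square$\vspace{2mm}}

\newcommand{\sca}[2]{\langle #1,#2\rangle}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fo}{\mathfrak o}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ad}{{\rm ad}}
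\newcommand{\aut}{{\rm Aut}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\ini}{{\rm in}}
\newcommand{\Waff}{W_{\rm aff}}
\newcommand{\Wpaff}{(W^P)_{\rm aff}}

\begin{document}

\title{Invertible elements of the equivariant quantum cohomology\\
and quantum $K$-theory rings of rational homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X=G/P$ with $G$ simple. Chaput, Manivel and Perrin produced Schubert
classes, indexed by $\pi_1(\aut(X))$, which are invertible in the localised
equivariant quantum cohomology ring $QH^*_T(X)_{loc}$. We determine all the
invertible elements of this ring, and all those of the equivariant quantum
$K$-theory ring. Modulo monomials, both groups are isomorphic to the coweight
lattice of $\aut(X)$, and we give explicit generators. We deduce the converse
of the Chaput--Manivel--Perrin product formula, also without equivariance:
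Seidel's representation is an isomorphism from $\pi_1(\aut(X))$ onto the group
of Schubert classes which permute the Schubert basis at $q=1$.

The proof attaches to an invertible element an eigenfunction of a Laplacian on
the moment graph of $X$. These eigenfunctions are classified by a discrete
analogue of the theorem of Lichnerowicz and Matsushima.
\end{abstract}

\section{Introduction}

Let $G$ be a simple, simply connected complex algebraic group, with Weyl group
$W$, coroot lattice $Q^\vee$ and coweight lattice $P^\vee$. The non-zero
elements of
$$\pi_1(G^\ad)\simeq P^\vee/Q^\vee$$
are the classes of the minuscule coweights $(\varpi_i^\vee)_{i\in I_m}$. Let
$v_i\in W$ be the shortest element moving $\varpi_i^\vee$ to the antidominant
chamber, and put $v_0=1$. These elements form a copy of $\pi_1(G^\ad)$ inside $W$.

Let $X=G/P$, with $P\neq G$ parabolic. A construction of Seidel \cite{seidel}
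turns loops in $G^\ad$ into invertible elements of $QH^*(X)_{loc}$, the small
quantum cohomology ring with the quantum parameters inverted. Chaput, Manivel
and Perrin \cite{cmp} showed that, up to monomials in $q$, one obtains the
Schubert classes $\sigma(v_i)$. Their main theorem computes the product by
these classes (see \cite{belkale,postnikov} for earlier formulas). In the
equivariant ring $QH^*_T(X)_{loc}$, and with the correction made in \cite{cp},
it reads
\begin{equation}\label{cmp}
\sigma(v_i)*\big(v_i\cdot\sigma(w)\big)=
q^{\eta(\varpi_i^\vee-w^{-1}\varpi_i^\vee)}\,\sigma(v_iw).
\end{equation}
Here $\eta:Q^\vee\to H_2(X,\Z)$ is the natural projection. The dot is the left
action of $W$, which is trivial in ordinary cohomology.

This formula has since been lifted to quantum $K$-theory: for Grassmannians in
\cite{llsy}, for cominuscule spaces in \cite{bcp1,bcp2}, and for every $X$ by
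Ikeda, Kouno and Naito \cite{ikn}. Further invertible elements, indexed by
$Q^\vee$, come from Peterson's map \cite{ls} and from its $K$-theoretic version
\cite{kato,cl}. All these results construct symmetries. In this note we prove
that there are no others.

By \cite{demazure}, $G^\ad$ is the identity component of $\aut(X)$ unless
$(G,P)$ is $(C_n,P_1)$ or $(B_n,P_n)$ with $n\geq2$, or $(G_2,P_1)$. We call
these pairs \emph{exceptional}. They can always be avoided by enlarging $G$,
and in the three theorems below we assume that $(G,P)$ is not exceptional.
(For exceptional pairs the first two theorems hold with the coweight lattice of
$\aut(X)$ in place of $P^\vee$, see Remarks \ref{exc} and \ref{excK}.)

Let $\theta$ be the highest root, and let $\cO^w$ be the Schubert classes of
the equivariant quantum $K$-theory ring $QK_T(X)=K_T(X)\otimes\Z[q]$. Set
$$\zeta=q^{\eta(\theta^\vee)}+\theta\,\sigma(s_\theta),\qquad
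\zeta^K=e^{-\theta}q^{\eta(\theta^\vee)}+(1-e^{-\theta})\,\cO^{s_\theta}.$$

\begin{theo}\label{main}
There is a $W$-equivariant exact sequence
$$1\longrightarrow\{\pm q^d\}\longrightarrow QH^*_T(X)_{loc}^\times
\longrightarrow P^\vee\longrightarrow0,$$
in which $v_i^{-1}\cdot\sigma(v_i)\mapsto\varpi_i^\vee$ and
$s_\theta\cdot\zeta\mapsto\theta^\vee$. In particular $QH^*_T(X)_{loc}^\times$
is generated by the monomials $\pm q^d$ and the $W$-translates of $\zeta$ and of
the $\sigma(v_i)$. With complex coefficients the same holds, with $\C^*$ in
place of $\pm1$.
\end{theo}

\begin{theo}\label{mainK}
There is a $W$-equivariant exact sequence
$$1\longrightarrow\{\pm e^\mu q^d\}\longrightarrow QK_T(X)_{loc}^\times
\longrightarrow P^\vee\longrightarrow0,$$
where $\mu$ runs over the weights of $T$, in which
$v_i^{-1}\cdot\cO^{v_i}\mapsto\varpi_i^\vee$ and
$s_\theta\cdot\zeta^K\mapsto\theta^\vee$.
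\end{theo}

So in both theories, the group of operators generated by $W$ and by the
products with all the invertible elements is, modulo monomials, exactly the
extended affine Weyl group $W\ltimes P^\vee$. As an application we obtain the
converse of (\ref{cmp}).

\begin{theo}\label{converse}
For $v\in W$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] $\sigma(v)=\sigma(v_i)$ for some $i\in I_m\cup\{0\}$.
\item[(ii)] For every $w$, the product $\sigma(v)*\sigma(w)$ in $QH^*(X)$ is a
multiple of a single class $q^d\sigma(w')$.
\item[(iii)] Some positive power of $\sigma(v)$ in $QH^*(X)$ is a monomial $q^d$.
\item[(iv)] For at least one $w$, the product $\sigma(v)*\sigma(w)$ in
$QH^*(X)$ is an integer multiple of a monomial $q^d$.
\item[(v)] $\sigma(v)$ is invertible in $QH^*_T(X)_{loc}\otimes\C$.
\item[(vi)] $\cO^v$ is invertible in $QK_T(X)_{loc}$.
\end{itemize}
\end{theo}

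Condition (iii) is the definition of a \emph{Seidel class} given by Buch and
Pandharipande \cite[Definition 3.2]{bp}. The embedding of $\pi_1(\aut(X))$ found
in \cite{cmp} is therefore an isomorphism onto the group of Seidel classes, taken
at $q=1$.

To prove Theorem \ref{main}, we diagonalise the quantum product near $q=0$. An
invertible element has one eigenvalue for each $T$-fixed point, and the degrees
of their leading coefficients define a function $f$ on the moment graph of $X$.
A local study along the root hyperplanes shows that $\Delta f=f$, for a
Laplacian $\Delta$ defined by the anticanonical class. We solve this equation in
Theorem \ref{gap}, using a Bochner formula which reduces it to rank two.
Theorem \ref{mainK} is deduced in Section \ref{secK}, by taking leading terms
and proving a rigidity statement. Theorem \ref{converse} is proved in Section
\ref{secS}.

\section{Peterson's map and the affine symmetries}

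\subsection{The moment graph}

Fix a maximal torus and a Borel subgroup $T\subset B\subset P$. We write $R$,
$R^+$ and $R_P$ for the roots, the positive roots, and the roots of the Levi
subgroup of $P$. The simple roots are $(\alpha_i)_{i\in I}$, and $I_P$ indexes
those which are not in $R_P$. The $\eta(\alpha_i^\vee)$, $i\in I_P$, form a basis
of $H_2(X,\Z)$, and $d\geq0$ means that the coordinates of $d$ are
non-negative. We extend $\eta$ linearly to $P^\vee$, with values in $H_2(X,\Q)$.
Let $\kappa$ be the sum of the roots in $R^+\setminus R_P$. Then
$|d|:=\sca\kappa d=\int_dc_1(X)$.

We identify the set of $T$-fixed points of $X$ with the orbit $\cF=W\kappa$, by
$wP\mapsto w\kappa$. The cotangent weights at $x=w\kappa$ form the set
$R_x=w(R^+\setminus R_P)$, so that
\begin{equation}\label{sum}
R_x=\{\gamma\in R\ |\ \sca x{\gamma^\vee}>0\}\qquad\textrm{and}\qquad
x=\sum_{\gamma\in R_x}\gamma.
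\end{equation}
For $\lambda\in P^\vee$ we put $\eta_x(\lambda)=\eta(w^{-1}\lambda)$. This only
depends on $x$, and $|\eta_x(\lambda)|=\sca x\lambda$. For $\gamma\in R_x$, the
points $x$ and $s_\gamma x$ are joined by a $T$-stable curve of class
$\eta_x(\gamma^\vee)$. These curves are the edges of the \emph{moment graph},
which is connected.

\subsection{Equivariant quantum cohomology}

For $w\in W$, let $\sigma(w)$ be the class of $X^w=\overline{B^-wP/P}$. It
depends only on $wW_P$, and its restriction $\sigma(w)|_{w\kappa}$ is not zero.
These classes form a basis of $QH^*_T(X)$ over
$H^*_T({\rm pt},\Z)[q_i,\,i\in I_P]$. We use the complex grading: a weight has
degree one and $q^d$ has degree $|d|$.

Left translations give an action of $W$ on $QH^*_T(X)$ and on $QK_T(X)$ by ring
automorphisms fixing $q$ (see \cite{mns}). One has
$(w\cdot a)|_{wx}=w(a|_x)$, and for $i\in I$
\begin{equation}\label{left}
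s_i\cdot\sigma(w)=
\begin{cases}
\sigma(w)-\alpha_i\,\sigma(s_iw)&\textrm{if }-w^{-1}\alpha_i\in R^+\setminus R_P,\\
\sigma(w)&\textrm{otherwise.}
\end{cases}
\end{equation}
Taking $w=v_i^{-1}$ in (\ref{cmp}) shows that $\sigma(v_i)$ is invertible in
$QH^*_T(X)_{loc}$.

\subsection{Peterson's map}

We follow the conventions of \cite{ls}. The affine Weyl group
$\Waff=W\ltimes Q^\vee$ acts on the affine roots by
$wt_\mu(\alpha+n\delta)=w\alpha+(n-\sca\alpha\mu)\delta$. We have
$\alpha_0=\delta-\theta$ and $s_0=t_{\theta^\vee}s_\theta$. Let $\Waff^-$ be the
set of elements sending $R^+$ to positive affine roots; if $wt_\mu\in\Waff^-$
then $\mu$ is antidominant. Let $\Wpaff$ be the set of elements which keep
positive all the positive affine roots $\alpha+n\delta$ with $\alpha\in R_P$.

The homology ring $H^T_*(\Omega K)$ of the affine Grassmannian has a Schubert
basis $(\xi_y)_{y\in\Waff^-}$. The group $\Waff$ acts on it, and for
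$i\in I\cup\{0\}$
$$s_i\cdot\xi_y=
\begin{cases}
\xi_y-\bar\alpha_i\,\xi_{s_iy}&\textrm{if }s_iy>y\textrm{ and }s_iy\in\Waff^-,\\
\xi_y&\textrm{otherwise,}
\end{cases}$$
where $\bar\alpha_0=-\theta$ and $\bar\alpha_i=\alpha_i$ for $i\in I$. A
translation $t_\lambda$ acts as the product by the class $\psi_\lambda$ of a
fixed point. One has $\psi_\lambda\psi_\mu=\psi_{\lambda+\mu}$ and
$w\cdot\psi_\lambda=\psi_{w\lambda}$ (see \cite[Section 6]{ls} and \cite{cp}).

Peterson's theorem, proved in \cite[Section 10]{ls}, gives a morphism of graded
$H^*_T({\rm pt})$-algebras
$$\Phi:H^T_*(\Omega K)\to QH^*_T(X)_{loc},\qquad
\Phi(\xi_{wt_\mu})=
\begin{cases}
q^{\eta(\mu)}\sigma(w)&\textrm{if }wt_\mu\in\Wpaff,\\
0&\textrm{otherwise.}
\end{cases}$$
Moreover, up to a monomial in $q$, every Schubert class is the image of some
$\xi_y$. For $\lambda\in Q^\vee$ we put $\Psi_\lambda=\Phi(\psi_\lambda)$, an
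invertible element of degree zero. The following consequence is essentially
known (compare \cite[Proposition 6.8]{cp}).

\begin{fact}\label{s0}
We have $w\cdot\Psi_\lambda=\Psi_{w\lambda}$ and
$\Psi_{\theta^\vee}=q^{-\eta(\theta^\vee)}\zeta$. Moreover
$$\Psi_{\theta^\vee}*\big(s_\theta\cdot\sigma(w)\big)=
\begin{cases}
\sigma(w)+\theta\,q^{-\eta(w^{-1}\theta^\vee)}\sigma(s_\theta w)&
\textrm{if }w^{-1}\theta\in R^+\setminus R_P,\\
\sigma(w)&\textrm{otherwise.}
\end{cases}$$
\end{fact}

\begin{proo}
Let $y=wt_\mu\in\Waff^-$ and $i\in I\cup\{0\}$. Write
$y^{-1}\alpha_i=\beta+n\delta$, so that $\beta=w^{-1}\bar\alpha_i$. Then
$n=\sca\beta\mu$ if $i\neq0$, and $n=\sca\beta\mu+1$ if $i=0$. We have $s_iy>y$
and $s_iy\in\Waff^-$ exactly when $n>0$. This is equivalent to $\beta<0$. Indeed,
if $\sca\beta\mu\neq0$ this holds because $\mu$ is antidominant. If
$\sca\beta\mu=0$, then $y\beta=\bar\alpha_i$, so that $\beta$ and $\bar\alpha_i$
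have the same sign.

When $\beta<0$, the inversions of $s_iy$ are those of $y$ together with
$\beta+n\delta$. Thus $s_iy\in\Wpaff$ if and only if $y\in\Wpaff$ and
$\beta\notin R_P$. For $i\in I$, a comparison with (\ref{left}) shows that $\Phi$
commutes with $s_i$, whence the first identity. For $i=0$ we have
$s_0y=s_\theta wt_{\mu-w^{-1}\theta^\vee}$, and we get the product formula by
applying $\Phi$ to $\psi_{\theta^\vee}(s_\theta\cdot\xi_y)=s_0\cdot\xi_y$. Its
case $w=1$ is the second identity.
\end{proo}

\section{Invertible elements in the quantum cohomology}

In this section we use complex coefficients. Let $S=H^*_T({\rm pt},\C)$, let
$S'=S[\gamma^{-1},\gamma\in R]$, and let $\F$ be their field of fractions. We
put $\cA=QH^*_T(X)\otimes\C$ and $\cA_{loc}=\cA[q^{-1}]$. The pair $(G,P)$ may be
exceptional, unless otherwise stated.

\subsection{Exponents}

By the localisation theorem, the algebra $\cA\otimes_{S[q]}S'[[q]]$ reduces
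modulo $q$ to the product $(S')^\cF$. The idempotents lift uniquely, so that this
algebra is isomorphic to $S'[[q]]^\cF$. We obtain morphisms
$$\varphi_x:\cA\to S'[[q]],\qquad x\in\cF.$$
Here $\varphi_x$ is the only morphism of $S[q]$-algebras $\cA\to\F[[q]]$ which
reduces modulo $q$ to the restriction to $x$. By uniqueness, it preserves the
degrees, and $\varphi_{wx}(w\cdot a)=w(\varphi_x(a))$. We extend it to
$\cA_{loc}$. Since the $\varphi_x$ identify $\cA\otimes\F[[q]]$ with
$\F[[q]]^\cF$, a look at the coordinates in the Schubert basis gives:

\begin{fact}\label{poles}
An element $a\in\cA_{loc}$ is determined by the $\varphi_x(a)$. It belongs to
$\cA$ as soon as all the $\varphi_x(a)$ belong to $\F[[q]]$.
\end{fact}

Let $u\in\cA_{loc}^\times$. As the $q_i$ are prime elements of the domain
$S'[[q]]$, we can write
$$\varphi_x(u)=q^{d_x(u)}\big(c_x(u)+O(q)\big),\qquad
d_x(u)\in H_2(X,\Z),\quad c_x(u)\in(S')^\times,$$
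where $O(q)$ stands for a power series without constant term. We call the
$d_x(u)$ the \emph{exponents} of $u$. The maps $d_x$ and $c_x$ are group
morphisms, and $d_{wx}(w\cdot u)=d_x(u)$.

\begin{lemm}\label{homog}
Every $u\in\cA_{loc}^\times$ is homogeneous. Consequently
$\deg u=\deg c_x(u)+|d_x(u)|$ for all $x$.
\end{lemm}

\begin{proo}
Let $u_n$ and $u'_n$ be the components of degree $n$ of $u$ and $u^{-1}$. The
Laurent polynomials $\sum\varphi_x(u_n)z^n$ and $\sum\varphi_x(u'_n)z^n$ have
coefficients in a domain and are inverse to each other. So $\varphi_x(u_n)\neq0$
for only one integer $n=n_x$. It follows that $\varphi_x(u_n*u'_{-n})$ is $1$ if
$n=n_x$, and $0$ otherwise. By Fact \ref{poles}, $u_n*u'_{-n}$ lies in $\cA$. It
has degree zero, hence is a scalar. Therefore $n_x$ does not depend on $x$, and
$u=u_{n_x}$.
\end{proo}

\begin{lemm}\label{known}
For $\lambda\in Q^\vee$ and $i\in I_m$, we have
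$$d_x(\Psi_\lambda)=\eta_x(\lambda),\qquad
d_x\big(v_i^{-1}\cdot\sigma(v_i)\big)=\eta(\varpi_i^\vee)-\eta_x(\varpi_i^\vee).$$
\end{lemm}

\begin{proo}
Apply $v_i^{-1}$ to (\ref{cmp}), and then $\varphi_x$ with $x=w\kappa$. The
classes $\sigma(w)$ and $v_i^{-1}\cdot\sigma(v_iw)$ have non-zero restrictions to
$x$, so their images are invertible in $\F[[q]]$. This gives the second formula.

Since $W\theta^\vee$ generates $Q^\vee$, it is enough to prove the first one for
$\lambda=\theta^\vee$. Suppose that $\sca x{\theta^\vee}<0$ and write
$x=s_\theta w\kappa$. Then $w^{-1}\theta\in R^+\setminus R_P$, and both
$s_\theta\cdot\sigma(w)$ and $\sigma(s_\theta w)$ have non-zero restrictions to
$x$. Fact \ref{s0} gives
$d_x(\Psi_{\theta^\vee})=-\eta(w^{-1}\theta^\vee)=\eta_x(\theta^\vee)$. The
remaining cases follow from
$d_{s_\theta x}(\Psi_{\theta^\vee})=d_x(\Psi_{-\theta^\vee})=-d_x(\Psi_{\theta^\vee})$.
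\end{proo}

Taking products, we find for each $\lambda\in P^\vee$ an element
$Z_\lambda\in QH^*_T(X)_{loc}^\times$ such that $d_x(Z_\lambda)+\eta_x(\lambda)$
does not depend on $x$. For $\lambda\in Q^\vee$ we take
$Z_\lambda=\Psi_{-\lambda}$. We have
\begin{equation}\label{Z}
d_{s_\gamma x}(Z_\lambda)-d_x(Z_\lambda)=\sca\gamma\lambda\,\eta_x(\gamma^\vee).
\end{equation}

\subsection{Behaviour along the walls}

For a root $\gamma$, let $m_{x,\gamma}(u)\in\Z$ be the order of vanishing of
$c_x(u)$ along the hyperplane $\gamma=0$.

\begin{prop}\label{wall}
Let $u\in\cA_{loc}^\times$ and $x\in\cF$. Then $c_x(u)$ is a scalar multiple of
$\prod_{\gamma\in R_x}\gamma^{m_{x,\gamma}(u)}$, and for $\gamma\in R_x$
$$d_{s_\gamma x}(u)-d_x(u)=m_{x,\gamma}(u)\,\eta_x(\gamma^\vee).$$
\end{prop}

\begin{proo}
Fix a root $\gamma$, and let $S_\gamma$ be the localisation of $S$ at the prime
ideal $(\gamma)$. The locus in $X$ fixed by $(\ker\gamma)^0$ is a disjoint union
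of points and of projective lines, indexed by the orbits of $s_\gamma$ in $\cF$.
So the localisation theorem gives
$$H^*_T(X)\otimes S_\gamma=\{(a_x)\in S_\gamma^\cF\ |\
a_x\equiv a_{s_\gamma x}\ {\rm mod}\ \gamma\}.$$
Lifting idempotents, we split $\cA\otimes S_\gamma[[q]]$ into a product of
algebras indexed by these orbits, each of them free over $S_\gamma[[q]]$. If
$s_\gamma x=x$, the factor has rank one, so $\varphi_x$ takes its values in
$S_\gamma[[q]]$. Then $c_x(u)$ and $c_x(u^{-1})$ lie in $S_\gamma$, and
$m_{x,\gamma}(u)=0$. This proves the first claim.

Now let $\gamma\in R_x$ and $y=s_\gamma x$, and let $\cB$ be the factor of rank
two indexed by $\{x,y\}$. Write $m=m_{x,\gamma}$ and $D=d_y-d_x$. Let
$\nu:H_2(X,\Z)\to\Z$ be any linear form which is positive on the
$\eta(\alpha_i^\vee)$, $i\in I_P$. We claim that
\begin{equation}\label{sign}
\textrm{$m(u)$ and $\nu(D(u))$ are both positive, both zero, or both negative.}
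\end{equation}
The substitution $q^d\mapsto\tau^{\nu(d)}$ turns $\cB$ into an
$S_\gamma[[\tau]]$-algebra $\cB_\nu$. As in Fact \ref{poles}, an element of
$\cB_\nu[\tau^{-1}]$ lies in $\cB_\nu$ if its images under $\varphi_x$ and
$\varphi_y$ lie in $\F[[\tau]]$. Replacing $u$ by its inverse if necessary, we may
assume that $\nu(D(u))\geq0$. Then $b=\tau^{-\nu(d_x(u))}u$ lies in $\cB_\nu$. If
$\nu(D(u))>0$, the reduction of $b$ modulo $\tau$ is the pair $(c_x(u),0)$, so that
$\gamma$ divides $c_x(u)$. If $\nu(D(u))=0$, then $b^{-1}$ also lies in $\cB_\nu$,
so that $c_x(u)$ is invertible in $S_\gamma$. This proves (\ref{sign}).

Choose $\lambda_0\in P^\vee$ with $\sca\gamma{\lambda_0}=1$, and put
$k_\gamma=m(Z_{\lambda_0})$. By (\ref{Z}) we have
$D(Z_{\lambda_0})=\eta_x(\gamma^\vee)$, hence $k_\gamma\geq1$ by (\ref{sign}). The
morphism $m$ vanishes on $u^{k_\gamma}Z_{\lambda_0}^{-m(u)}$. By (\ref{sign}),
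applied to all the forms $\nu$, so does $D$. Thus
$$k_\gamma D(u)=m(u)\,\eta_x(\gamma^\vee)\qquad\textrm{for all }u.$$
It remains to see that $k_\gamma=1$. The last formula and (\ref{Z}) give
$m_{x,\gamma}(Z_\lambda)=k_\gamma\sca\gamma\lambda$. For $\lambda\in Q^\vee$, the
element $Z_\lambda=\Psi_{-\lambda}$ has degree zero. So Lemma \ref{homog}, Lemma
\ref{known} and (\ref{sum}) yield
$$0=\sum_{\gamma\in R_x}k_\gamma\sca\gamma\lambda-\sca x\lambda
=\sum_{\gamma\in R_x}(k_\gamma-1)\sca\gamma\lambda.$$
We conclude by choosing $\lambda$ positive on $R_x$.
\end{proo}

The next statement will be needed in $K$-theory.

\begin{coro}\label{domain}
The ring $\cA_{loc}$ is a domain.
\end{coro}

\begin{proo}
We show that $\varphi_x$ is injective. As the moment graph is connected, it is
enough to check that $\varphi_x(a)=0$ implies $\varphi_y(a)=0$, for
$y=s_\gamma x$ and $\gamma\in R_x$. The trace of $\cB$ over $S_\gamma[[q]]$ is
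$\varphi_x+\varphi_y$. Hence, for every $\lambda$, all the coefficients of the
series $\varphi_y(a*Z_\lambda)$ lie in $S_\gamma$. Suppose that
$\varphi_y(a)\neq0$, and let $c$ be the coefficient of a minimal monomial
occurring in it. Then $c\,c_y(Z_\lambda)\in S_\gamma$ for all $\lambda$. This is
impossible, since $c_y(Z_\lambda)$ has order $-\sca\gamma\lambda$ along $\gamma=0$.
\end{proo}

\subsection{The Laplacian of the moment graph}

For a function $f:\cF\to\R$ we set
$$\partial_\gamma f(x)=\frac{f(x)-f(s_\gamma x)}{\sca x{\gamma^\vee}}
\quad\textrm{when }\sca x{\gamma^\vee}\neq0,\qquad
\Delta f(x)=\sum_{\gamma\in R_x}\partial_\gamma f(x).$$
This is the Laplacian of the moment graph in which a curve $C$ has weight
$1/\int_Cc_1(X)$. It is symmetric and non-negative for the scalar product
$(f,g)=\sum_xf(x)g(x)$. If $f(x)=\sca x\lambda$ is linear, then
$\partial_\gamma f=\sca\gamma\lambda$, and $\Delta f=f$ by (\ref{sum}).

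\begin{theo}\label{gap}
The smallest non-zero eigenvalue of $\Delta$ is $1$. If $(G,P)$ is not
exceptional, every solution of $\Delta f=f$ is linear.
\end{theo}

The statement and the use of a Bochner formula are modelled on K\"ahler geometry.
On a K\"ahler--Einstein Fano manifold, the non-zero eigenvalues of the Laplacian
are at least $1$, and the eigenfunctions for $1$ are the potentials of the
holomorphic vector fields (Lichnerowicz and Matsushima, see \cite{futaki}).

Let $R'$ be a root system in a Euclidean space, which it need not span. Let
$\cE$ be an orbit of its Weyl group $W'$, and put
$R'_x=\{\gamma\in R'\,|\,\sca x{\gamma^\vee}>0\}$. For $f:\cE\to\R$ we define
$$\cQ_{R',\cE}(f)=\sum_{x\in\cE}\ \sum_{\gamma,\gamma'\in R'_x}
\Big(\partial_\gamma f(x)\,\partial_{\gamma'}f(x)
-\tfrac12\sca{\gamma'}{\gamma^\vee}\,\partial_\gamma f(x)^2\Big).$$
On $\cF$ we have
$(f,\Delta f)=\frac12\sum_x\sum_{\gamma\in R_x}\sca x{\gamma^\vee}\partial_\gamma f(x)^2$.
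Substituting (\ref{sum}) for $x$, we get the first equality below:
\begin{equation}\label{bochner}
(\Delta f,\Delta f)-(f,\Delta f)=\cQ_{R,\cF}(f)=\sum_{(R',\cE)}\cQ_{R',\cE}(f).
\end{equation}
In the last sum, $R'$ runs over the intersections of $R$ with the planes spanned
by two roots, and $\cE$ over the orbits of $W'$ in $\cF$, which we call
\emph{plane orbits}. The second equality holds because the terms with
$\gamma=\gamma'$ vanish, while two distinct roots of $R_x$ span a unique plane.

The orthogonal projection to the plane of $R'$ moves $\cE$ by a translation and
does not change $\cQ_{R',\cE}$. So we have to study these forms in rank two, but
now for an arbitrary orbit.

\begin{lemm}\label{rank2}
Let $R'$ be a root system spanning a plane, and let $\cE=W'\mu$ with $\mu$
dominant. In type $G_2$, assume that $\mu$ is singular or is the sum $2\rho$ of
the positive roots. Then $\cQ=\cQ_{R',\cE}$ is non-negative. Moreover $\cQ(f)=0$
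implies that $f$ is the restriction of an affine function, except in two cases:
\begin{itemize}
\item[(a)] $R'$ has type $B_2$ and $\mu$ is a non-zero multiple of a long root;
\item[(b)] $R'$ has type $G_2$ and $\mu$ is a non-zero multiple of a short root.
\end{itemize}
\end{lemm}

\begin{proo}
{\it Singular orbits.} If $\cE$ has one or two points, then $\cQ=0$ and every
function is affine. Otherwise $R'$ is irreducible and $\cE$ is a regular polygon.
Rescaling $\mu$ multiplies $\cQ$ by a positive constant, so we may assume that
$\mu$ is the sum of $R'_\mu$. Then $\cQ(f)=(f,(\Delta^2-\Delta)f)$ as in
(\ref{bochner}). The operator $\Delta$ is circulant, hence diagonal on the Fourier
modes $k=0,1,2,\dots$, and the modes $0$ and $1$ span the affine functions. The
table gives the numbers $\sca x{\gamma^\vee}$ for the edges joining vertices which
are $1,2,3$ steps apart, and the resulting eigenvalues.
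$$\begin{array}{l|l|l|l}
R',\ \textrm{direction of }\mu&\cE&\sca x{\gamma^\vee}&
\textrm{eigenvalues for }k=1,2,3\\ \hline
A_2&\textrm{triangle}&3&1\\
B_2,\ \textrm{short root}&\textrm{square}&3,\ 6&1,\ 4/3\\
B_2,\ \textrm{long root}&\textrm{square}&4,\ 4&1,\ 1\\
G_2,\ \textrm{long root}&\textrm{hexagon}&3,\ 9,\ 6&1,\ 4/3,\ 5/3\\
G_2,\ \textrm{short root}&\textrm{hexagon}&5,\ 5,\ 10&1,\ 6/5,\ 1
\end{array}$$
This proves the lemma when $\mu$ is singular.

\smallskip
{\it Regular orbits.} We identify $\cE$ with $W'$, which acts on functions by
right translations. For a positive root $\beta$, put $L_\beta=1-s_\beta$,
$\ell_\beta=\sca\mu{\beta^\vee}$ and $h_\beta=\sca\rho{\beta^\vee}$. Then
$$\cQ(f)=\Big\|\sum_\beta\ell_\beta^{-1}L_\beta f\Big\|^2
-\sum_\beta h_\beta\,\ell_\beta^{-2}\,\|L_\beta f\|^2.$$
In type $A_1\times A_1$ this equals $\|L_1L_2f\|^2/(2\ell_1\ell_2)$, which vanishes
exactly when $f$ is affine. Suppose that $R'$ is irreducible. The formula defines
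$\cQ$ on any orthogonal representation of $W'$, additively in orthogonal sums, and
$\cQ=0$ on the trivial one. We will show that on the reflection representation
$\cQ$ is non-negative with kernel $\R\mu$, and that it is positive definite on the
other irreducible representations. The kernel of $\cQ$ on functions is then
spanned by the constants and the functions $w\mapsto\sca{w\mu}\lambda$, as required.

\smallskip
1. Consider a non-trivial character. Then $L_\beta=2$ for $\beta$ in a set
$\Sigma$, and $L_\beta=0$ otherwise. We must check that
$(\sum_\Sigma\ell_\beta^{-1})^2>\sum_\Sigma h_\beta\ell_\beta^{-2}$. This
inequality is stable under disjoint unions, so we may assume that $\Sigma$ is the
set of positive roots of a given length. Let $a,b>0$ be the values of $\mu$ on the
simple coroots. The possible lists of pairs $(\ell_\beta,h_\beta)$ are:
$$\begin{array}{lll}
A_2:&(a,1),(b,1),(a+b,2);\\
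B_2:&(a,1),(a+b,2);&(b,1),(2a+b,3);\\
G_2:&(a,1),(a+b,2),(2a+b,3);&(b,1),(3a+b,4),(3a+2b,5).
\end{array}$$
If $\ell_1\leq\ell_2\leq\cdots$ are not all equal, then
$(\sum\ell_j^{-1})^2>\sum(2j-1)\ell_j^{-2}$. This settles every list except the last
one. There $a=b$ by assumption, and the inequality becomes $c^2>c$ for
$c=1+\frac14+\frac15$.

\smallskip
2. Let $p$ be a vector of the reflection representation. Number the positive roots
$\beta_1,\dots,\beta_n$ in angular order, and put $r_j=(p,\beta_j)/(\mu,\beta_j)$.
Since $\ell_{\beta_j}^{-1}L_{\beta_j}p=r_j\beta_j$ and
$h_\beta(\beta,\beta)=(2\rho,\beta)$, we have
$$\cQ(p)=-\sum_{i<j}(\beta_i,\beta_j)(r_i-r_j)^2
=\sum_{k,l=1}^{n-1}c_{kl}\,(r_{k+1}-r_k)(r_{l+1}-r_l),$$
where $c_{kl}=c_{lk}=-(\beta_1+\dots+\beta_k,\ \beta_{l+1}+\dots+\beta_n)$ for
$k\leq l$. The vector $\rho_k=\rho-\beta_1-\dots-\beta_k$ is the half sum of a
positive system, so it has the same norm as $\rho$. Hence
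$c_{kk}=-(\rho-\rho_k,\rho+\rho_k)=0$. When $l$ increases, the angle between the two
vectors defining $c_{kl}$ increases strictly. So $c_{kl}>0$ for $k\neq l$.

If $p\in\R\mu$, all the $r_j$ are equal and $\cQ(p)=0$. Otherwise $r_j$ is a
non-constant affine function of the tangent of the angle from $\mu$ to $\beta_j$.
The sequence $(r_j)$ is then strictly monotone, and $\cQ(p)>0$ because $n\geq3$.

\smallskip
3. There remains the two-dimensional representation of $W(G_2)$ on which $-1$ acts
trivially. As $\mu=2\rho$, the form $\cQ$ is given by $\Delta^2-\Delta$ with
$\Delta=\sum L_\beta/(2h_\beta)$. Each $L_\beta/2$ is one of three orthogonal
projections $p_1,p_2,p_3$, whose sum is $\frac32$, and orthogonal roots give the
same projection. The values of $h$ on the orthogonal pairs are $\{1,5\}$, $\{2,4\}$
and $\{1,3\}$. Thus
$\Delta=\frac65p_1+\frac34p_2+\frac43p_3\geq\frac98$, and $\cQ$ is positive definite.
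\end{proo}

\noindent{\it Proof of Theorem \ref{gap}.}
A plane of type $G_2$ only occurs when $G$ has type $G_2$, and then $\mu=\kappa$.
So Lemma \ref{rank2} applies to every term of (\ref{bochner}). We get
$\Delta^2\geq\Delta$, which is the first claim. In type $G_2$ the lemma also gives
the second one, since case (b) is the exceptional pair. We exclude this type from
now on. Suppose that $\Delta f=f$. Then $f$ is affine on every plane orbit, except
possibly on those of type (a), which we call \emph{special squares}.

Let $\gamma$ be a long root (in the simply laced case, all roots are long). We
claim that $\partial_\gamma f$ is constant on
$\cF_\gamma=\{x\in\cF\,|\,\sca x{\gamma^\vee}>0\}$. Let $x$ and $s_{\gamma'}x$ be
distinct points of $\cF_\gamma$. They lie in one orbit for the plane spanned by
$\gamma$ and $\gamma'$. This orbit is not a special square, because on a special
square the coroot of a long root is positive at only one vertex. So $f$ is affine
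on it, and $\partial_\gamma f(x)=\partial_\gamma f(s_{\gamma'}x)$. Now choose a basis
of $R$ for which $\gamma$ is dominant. Any $x\in\cF_\gamma$ can be moved to the
dominant point of $\cF$ by simple reflections, each of which adds a positive
multiple of a simple root. This path stays in $\cF_\gamma$, and the claim follows.

The long roots form a root system of the same rank as $R$, with Weyl group $W_l$.
After subtracting a linear function from $f$, we may assume that
$\partial_\gamma f=0$ for $\gamma$ in a basis of this system. Then $f$ is
$W_l$-invariant. We show that $f$ is $W$-invariant; it is then constant, so that
$f=\Delta f=0$.

Assume on the contrary that $f(x)\neq f(s_\gamma x)$, for some $x$ and some short
root $\gamma$. Let $\gamma'$ be a short root orthogonal to $\gamma$, such that
$\gamma+\gamma'\in R$. The orbit of $x$ for the plane of $\gamma$ and $\gamma'$ must
be a special square. Otherwise $f$ would be affine on this orbit and invariant under
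its central symmetry, which is a product of two long reflections; so $f$ would be
constant on it. Therefore
\begin{equation}\label{square}
|(x,\gamma')|=|(x,\gamma)|\neq0\qquad\textrm{for every such }\gamma'.
\end{equation}
We examine the three possible types, in the usual coordinates.
\begin{itemize}
\item In type $B_n$, $n\geq2$, all the coordinates of $x$ have the same absolute
value by (\ref{square}). So $P=P_n$, which is excluded.
\item In type $F_4$ we may choose the coordinates so that $\gamma=e_1$. By
(\ref{square}), $x$ is proportional to a short root
$\frac12(\pm1,\pm1,\pm1,\pm1)$. This root and $\gamma$ span a plane of type $A_2$,
for which the orbit of $x$ is a regular hexagon centred at $0$. On this hexagon $f$
is affine, and it is even because $-1\in W_l$. So it is constant, a contradiction.
\item In type $C_n$, $n\geq3$, the group $W_l$ consists of the sign changes, and we
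may assume that $\gamma=e_i-e_j$. Condition (\ref{square}) says that exactly one of
$x_i$, $x_j$ vanishes, say $x_j$. Since $P\neq P_1$, there is a third index $k$ with
$x_k\neq0$. Changing its sign if necessary, we may assume that $x_k\neq x_i$. Permute
these three coordinates to get a point $x'$ with $(x'_i,x'_j)=(x_i,x_k)$. Condition
(\ref{square}) fails at $x'$, hence $\partial_\gamma f(x')=0$. But $x$ and $x'$ lie
in a plane orbit of type $A_2$, on which $f$ is affine. So $\partial_\gamma f(x)=0$,
a contradiction.\hfill$\square$
\end{itemize}

\subsection{Application to invertible elements}

We can now prove Theorem \ref{main}. Let $\cL$ be the group of solutions of
$\Delta f=f$ for which all the $\partial_\gamma f(x)$ are integers. For
$u\in\cA_{loc}^\times$, put
$$f_u(x)=\deg c_x(u)=\deg u-|d_x(u)|.$$
By Proposition \ref{wall}, we have $\partial_\gamma f_u(x)=m_{x,\gamma}(u)$ for
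$\gamma\in R_x$, and the sum of these integers is $f_u(x)$. So $u\mapsto f_u$ is a
$W$-equivariant morphism from $\cA_{loc}^\times$ to $\cL$.

Suppose that $f_u=0$. Then all the $m_{x,\gamma}(u)$ vanish, and Proposition
\ref{wall} shows that $d=d_x(u)$ does not depend on $x$. By Fact \ref{poles},
$q^{-d}u$ lies in $\cA$. Its degree is $f_u(x)=0$, so it is a scalar. Thus the kernel
consists of the elements $cq^d$ with $c\in\C^*$. If $u$ and $u^{-1}$ have integral
coefficients, then $c=\pm1$.

Assume that $(G,P)$ is not exceptional. By Theorem \ref{gap}, the elements of $\cL$
are linear functions $\sca\cdot\lambda$. Every root belongs to some $R_x$, so the
integrality condition means that $\lambda\in P^\vee$. Hence $\cL=P^\vee$. Finally, by
Lemma \ref{known} and Fact \ref{s0}, the images of $v_i^{-1}\cdot\sigma(v_i)$ and of
$s_\theta\cdot\zeta=q^{\eta(\theta^\vee)}\Psi_{-\theta^\vee}$ are $\varpi_i^\vee$ and
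$\theta^\vee$. These elements are invertible over $\Z$, and the $W$-translates of
their images generate $P^\vee$. Theorem \ref{main} is proved.

\begin{rema}\label{exc}
Let $(G,P)$ be exceptional. Let $\widehat G$ be the universal cover of the identity
component of $\aut(X)$, and $\widehat T$ a maximal torus containing the image of $T$.
There are only finitely many $T$-fixed points and $T$-stable curves, so they are
$\widehat T$-stable. The two tori therefore have the same moment graph, the same
Laplacian and the same group $\cL$, which is the coweight lattice of $\widehat G$.

The morphism $u\mapsto f_u$ and its kernel were obtained above for any pair. It is
still surjective. Indeed, each root of $\widehat G$ is a cotangent weight at some
fixed point, so it does not vanish on $T$. Hence the $\varphi_x$ commute with the
restriction from $\widehat T$ to $T$, and this restriction preserves $f_u$. So the
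exact sequence of Theorem \ref{main} holds for $T$, with the coweight lattice of
$\widehat G$ and the restrictions of the generators for $\widehat T$.
\end{rema}

\section{Invertible elements in the quantum $K$-theory}\label{secK}

\subsection{The quantum $K$-theory ring}

Let $\Gamma=K_T({\rm pt})$, with its basis of characters $e^\mu$, and let
$\cO^w=[\cO_{X^w}]$. For $d\geq0$, the space of stable maps
$\overline M_{0,3}(X,d)$ is irreducible of dimension $\dim X+|d|$, and has quotient,
hence rational, singularities (see \cite{kp}). We may therefore use a projective
$G$-equivariant resolution $M_d$ of it to compute the classes
$$[a,b]_d=\ev_{3*}(\ev_1^*a\cdot\ev_2^*b),\qquad a,b\in K_T(X).$$
They are symmetric in $a$ and $b$, and $[a,b]_0=ab$. The quantum product $\star$ is
characterised (see \cite{bcmp}) by
\begin{equation}\label{star}
\Xi(a\star b)=\sum_dq^d[a,b]_d,\qquad\textrm{where}\quad
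\Xi(a)=\sum_dq^d[a,1]_d=a+O(q).
\end{equation}
We will use the following results.
\begin{itemize}
\item[(K1)] The product $a\star b$ is a polynomial in $q$ \cite{act,kato}.
\item[(K2)] The Euler characteristic $\chi:K_T(X)\to\Gamma$, extended by
$q_i\mapsto1$, is a ring morphism $QK_T(X)\to\Gamma$ \cite{bclm}.
\item[(K3)] Formula (\ref{cmp}) holds for the classes $\cO^w$ and the product $\star$
\cite[Corollary 1.2]{ikn}. So the $\cO^{v_i}$ are invertible in $QK_T(X)_{loc}$.
\item[(K4)] There is a morphism of $\Gamma$-algebras from the equivariant $K$-homology
of the affine Grassmannian to $QK_T(X)_{loc}$, sending the Schubert class
$\cO_{wt_\mu}$ to $q^{\eta(\mu)}\cO^w$ (\cite{kato}, \cite[Theorem 1.1]{cl}).
\end{itemize}
The class of the fixed point $t_{\theta^\vee}$ is invertible in $K$-homology, and is
equal to $e^{-\theta}+(1-e^{-\theta})\cO_{s_0}$ (see \cite[Appendix A]{ikn}). By (K4),
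$\zeta^K$ is invertible in $QK_T(X)_{loc}$.

\subsection{Leading terms}

Let $\Gamma'=\Gamma[(1-e^\gamma)^{-1},\gamma\in R]$. For
$a\in K_T(X)\otimes_\Gamma\Gamma'[[q]][q^{-1}]$, we apply the equivariant Chern
character to each coefficient, expanding $(1-e^\gamma)^{-1}=-\gamma^{-1}+\cdots$. Let
$\ch_n(a)\in\cA\otimes S'[[q]][q^{-1}]$ be the part of degree $n$ of the result, where
$q^d$ has degree $|d|$. We say that $a$ has \emph{order at least $n$} if $\ch_k(a)=0$
for $k<n$.

\begin{lemm}\label{RR}
If $a$ and $b$ have orders at least $m$ and $n$, then $a\star b$ has order at least
$m+n$, and $\ch_{m+n}(a\star b)=\ch_m(a)*\ch_n(b)$.
\end{lemm}

\begin{proo}
Expanding in $q$ and clearing denominators, we may assume that $a,b\in K_T(X)$. The
map $\ev_3:M_d\to X$ has relative dimension $|d|$. By the Riemann--Roch theorem,
$q^d[a,b]_d$ has order at least $m+n$, and its part of degree $m+n$ is
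$q^d\,\ev_{3*}(\ev_1^*\ch_m(a)\cdot\ev_2^*\ch_n(b))$. This is the term in $q^d$ of
$\ch_m(a)*\ch_n(b)$. For $b=1$ and $d\neq0$ it vanishes, so that $\Xi-{\rm id}$ strictly
increases the order. The lemma now follows from (\ref{star}).
\end{proo}

For $a\neq0$ in $QK_T(X)_{loc}$, let $\ini(a)$ be the first non-zero $\ch_n(a)$. We have
$\ini(\cO^w)=\sigma(w)$ and $\ini(1-e^{-\mu})=\mu$. Expand $a$ in the basis $q^d\cO^w$,
and each coefficient as a series in the $1-e^{-\varpi_i}$, where the $\varpi_i$ are the
fundamental weights. We see that $\ini(a)$ has integral coefficients. By Lemma \ref{RR}
and Corollary \ref{domain}, the map $\ini$ is multiplicative. So we get a
$W$-equivariant group morphism
\begin{equation}\label{in}
\ini:QK_T(X)_{loc}^\times\longrightarrow QH^*_T(X)_{loc}^\times.
\end{equation}

\begin{lemm}\label{kernel}
If $u$ is in the kernel of (\ref{in}), then $u$ and $u^{-1}$ belong to $QK_T(X)$.
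\end{lemm}

\begin{proo}
Let $\epsilon_x\in K_T(X)\otimes\Gamma'=(\Gamma')^\cF$ be the class whose restriction is
$1$ at $x$ and $0$ at the other fixed points. Its Chern character is the analogous
cohomology class, of degree zero. It lifts to an idempotent $E_x$ of
$QK_T(X)\otimes\Gamma'[[q]]$, which is the $q$-adic limit of the iteration
$\epsilon\mapsto3\epsilon^{\star2}-2\epsilon^{\star3}$. By Lemma \ref{RR}, $E_x$ has order
at least $0$, and $\ch_0(u\star E_x)=\ch_0(E_x)$. In particular the coefficient of $q^0$
in $u\star E_x$ is not zero.

On the other hand, as in cohomology, we have $u\star E_x=q^{d_x}g_xE_x$ for some
$d_x\in H_2(X,\Z)$ and some invertible $g_x\in\Gamma'[[q]]$. So $d_x\leq0$. The same
argument for $u^{-1}$ gives $d_x\geq0$. Thus $u^{\pm1}=\sum_xg_x^{\pm1}E_x$ involves no
negative power of any $q_i$.
\end{proo}

\subsection{Rigidity}

The ring $K_T(X)$ has many invertible elements, for example the line bundles. We show
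that only the scalars survive the quantum deformation.

\begin{prop}\label{rigid}
The invertible elements of $QK_T(X)$ are the $\pm e^\mu$.
\end{prop}

We let the equivariant parameters go to infinity, as in the classical rigidity
arguments of equivariant $K$-theory (see \cite{okounkov}). Fix
$\xi\in P^\vee\otimes\R$ such that $\sca\mu\xi\neq0$ for every non-zero weight $\mu$.
Consider the valuation on ${\rm Frac}(\Gamma)$ which sends $\sum n_\mu e^\mu$ to
$\min\{\sca\mu\xi\,|\,n_\mu\neq0\}$. Let $\K$ be the completion, $\fo$ its valuation ring
and $\fm$ the maximal ideal, so that $\fo/\fm=\Q$. Let $\Lambda=\fo^\cF$ be the set of
classes in $K_T(X)\otimes\K$ whose restrictions to the fixed points all lie in $\fo$.

\begin{lemm}\label{limit}
For $a,b\in\Lambda$, all the coefficients of the polynomial $a\star b-ab$ lie in
$\fm\Lambda$.
\end{lemm}

\begin{proo}
Let $x\in\cF$. The map $\ev_3:M_d\to X$ is $G$-equivariant, hence Zariski locally
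trivial. So its fibre $Y$ over $x$ is smooth, projective and irreducible. The
localisation formula on $Y$ gives
$$[a,b]_d|_x=\sum_Fa|_{\ev_1(F)}\;b|_{\ev_2(F)}\;
\chi\big(F,\lambda_{-1}(N_F^*)^{-1}\big),$$
where $F$ runs over the components of $Y^T$. By the splitting principle,
$\lambda_{-1}(N_F^*)^{-1}$ is a product of finite sums
$$\frac1{1-e^\mu L}=\sum_{k\geq0}\frac{e^{k\mu}}{(1-e^\mu)^{k+1}}\,(L-1)^k,$$
where $\mu\neq0$ is a conormal weight. Such a sum has its coefficients in $\fo$. Modulo
$\fm$, it is $1$ if $\sca\mu\xi>0$ and $0$ if $\sca\mu\xi<0$. By the Bia\l ynicki-Birula
decomposition, exactly one component $F$ has all its conormal weights positive on $\xi$.
Therefore
$$[a,b]_d|_x\equiv n\;a|_{x_1}\,b|_{x_2}\quad{\rm mod}\ \fm,$$
for an integer $n$ and fixed points $x_1,x_2$ which do not depend on $a$ and $b$. The left
hand side is symmetric in $a$ and $b$, so $n=0$ or $x_1=x_2$. In both cases
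$[a,b]_d|_x\equiv[ab,1]_d|_x$. By (\ref{star}), the coefficients of $\Xi(a\star b-ab)$ lie
in $\fm\Lambda$. We have also seen that the coefficients of $\Xi$ preserve $\Lambda$.
Hence so do those of $\Xi^{-1}$, and the lemma follows.
\end{proo}

\noindent{\it Proof of Proposition \ref{rigid}.}
Let $\K\langle q\rangle$ be the ring of power series whose coefficients tend to zero, and
define $\fo\langle q\rangle$ and $\Lambda\langle q\rangle$ in the same way. By (K1) and
Lemma \ref{limit}, there is a non-zero $\pi\in\fm$ such that
$a\star b\equiv ab$ modulo $\pi$ on $\Lambda\langle q\rangle$. As $\fo\langle q\rangle$ is
$\pi$-adically complete, idempotents lift, and we get an isomorphism of algebras
$$(\phi_x)_{x\in\cF}:(\Lambda\langle q\rangle,\star)\longrightarrow\fo\langle q\rangle^\cF,
\qquad\phi_x(a)\equiv a|_x\ \ {\rm mod}\ \pi.$$
We extend it $\K$-linearly. The point of this second diagonalisation is that it can be
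evaluated both at $q=0$ and at $q=1$.

At $q=0$, the character $\phi_x$ is the restriction to $x$. At $q=1$, the Euler
characteristic is one of the characters $\phi_x$, by (K2). Let $x(\xi)$ be the fixed
point $x$ such that $\xi$ is positive on $R_x$. For $a\in\Lambda$ we have
$$\chi(a)=\sum_x\frac{a|_x}{\prod_{\gamma\in R_x}(1-e^\gamma)}\equiv a|_{x(\xi)}
\quad{\rm mod}\ \fm.$$
So $\chi$ is the value of $\phi_{x(\xi)}$ at $q=1$.

Let $u$ be invertible in $QK_T(X)$, and let $c_x$ be the value of $u|_x$ at $q=0$. Both
$c_x$ and $\chi(u)$ are invertible in $\Gamma$, hence of the form $\pm e^\mu$. The series
$\phi_x(u)$ is invertible in $\K\langle q\rangle$. If we rescale it so that the smallest
valuation of its coefficients is zero, it reduces modulo $\fm$ to an invertible element of
$\Q[q]$, that is, to a constant. Hence
\begin{equation}\label{constant}
\phi_x(u)/c_x\equiv1\quad{\rm mod}\ \fm.
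\end{equation}
At $q=1$ this gives $\chi(u)/c_{x(\xi)}\equiv1$, and so $\chi(u)=c_{x(\xi)}$. Every fixed
point is $x(\xi)$ for a suitable $\xi$. After dividing $u$ by $\chi(u)$, we may thus assume
that all the $c_x$ are equal to $1$.

Now (\ref{constant}) shows that $u\in\Lambda\langle q\rangle$, and that the coefficients of
the polynomials $u|_x-1\in\Gamma[q]$ lie in $\fm$. This holds both for $\xi$ and for
$-\xi$, so these coefficients vanish. Thus $u=1$.\hfill$\square$

\medskip
Theorem \ref{mainK} follows. By Lemma \ref{kernel} and Proposition \ref{rigid}, the kernel
of (\ref{in}) is the group of characters $e^\mu$. Moreover $\ini(\cO^{v_i})=\sigma(v_i)$,
and $\ini(\zeta^K)=\zeta$ because $\zeta$ is homogeneous. So (\ref{in}) is surjective by
Theorem \ref{main}. Composing it with the map to $P^\vee$, we get the required exact
sequence.

\begin{rema}\label{excK}
The computation of the kernel of (\ref{in}) is also valid for exceptional pairs. For these
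pairs, the generators of Remark \ref{exc} are the leading terms of the restrictions to $T$
of invertible elements of $QK_{\widehat T}(X)_{loc}$. So Theorem \ref{mainK} extends in the
same way as Theorem \ref{main}.
\end{rema}

\section{Seidel's representation}\label{secS}

We finally prove Theorem \ref{converse}, so $(G,P)$ is not exceptional. The structure
constants of $QH^*(X)$ are non-negative. We also need a theorem of Fulton and Woodward
\cite[Theorem 9.1]{fw}. Let $w_0$ be the longest element of $W$. If the opposite Schubert
varieties $w_0X^v$ and $X^w$ are joined by a chain of $T$-stable curves of total class
$e$, then some $q^{e'}$ with $e'\leq e$ occurs in the product $\sigma(v)*\sigma(w)$ of
$QH^*(X)$. In particular this product is never zero.

The following lemma is what allows us to apply Theorem \ref{main} to a non-equivariant
question.

\begin{lemm}\label{lift}
Suppose that $\sigma(v)*\sigma(w)=cq^d$ in $QH^*(X)$, with $c\in\Z$. Then $c\neq0$, and
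$(w_0\cdot\sigma(v))*\sigma(w)=cq^d$ in $QH^*_T(X)$.
\end{lemm}

\begin{proo}
We have just recalled that $c\neq0$. The two factors are the equivariant classes of
$w_0X^v$ and $X^w$. Suppose that $q^e$ occurs in their product. Then the variety of stable
maps of class $e$ which send the first two marked points to $w_0X^v$ and $X^w$ is not
empty. It is projective and $T$-stable, so it has a fixed point. This gives a chain of
$T$-stable curves, of total class at most $e$, between the two Schubert varieties. By the
theorem of Fulton and Woodward, $d\leq e$.

The equivariant product is homogeneous of degree $|d|$, so $|e|\leq|d|$. Hence $e=d$. The
coefficient of $q^d$ has degree zero, so it is equal to its non-equivariant value $c$.
\end{proo}

\noindent{\it Proof of Theorem \ref{converse}.}
Condition (i) implies (ii) and (iii) by (\ref{cmp}), and (vi) by (K3). The morphism
(\ref{in}) shows that (vi) implies (v), and Lemma \ref{lift} shows that (iv) implies (v).

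Assume (ii). The product of $\sigma(v)$ with the class of a point is not zero, so some
Gromov--Witten invariant $\langle\sigma(v),[{\rm pt}],\sigma(w)\rangle_d$ is not zero. This
invariant is also the coefficient of $q^d\sigma(1)$ in $\sigma(v)*\sigma(w)$. That product
has a single term, whence (iv).

Assume (iii), say $\sigma(v)^p=q^d$, and let $q^e\sigma(w)$ occur in $\sigma(v)^{p-1}$. No
cancellation is possible, so $\sigma(v)*\sigma(w)$ is a multiple of $q^{d-e}$. Again (iv)
holds.

Finally assume (v). By Theorem \ref{main}, $\sigma(v)$ is the product of an element $cq^d$
and of powers of $W$-translates of $\zeta$ and of the $\sigma(v_i)$. Set the equivariant
parameters to zero. Then $W$ acts trivially and $\zeta$ becomes a monomial. By (\ref{cmp}),
the classes $q^d\sigma(v_i)$, for $i\in I_m\cup\{0\}$, form a group. So
$\sigma(v)=cq^{d'}\sigma(v_i)$ in $QH^*(X)_{loc}\otimes\C$, for some $i$ and $d'$. As the
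Schubert classes form a basis, this gives (i).\hfill$\square$

\begin{rema}
The last argument shows that an invertible element of $QH^*(X)_{loc}$ lifts to an
invertible element of $QH^*_T(X)_{loc}$ if and only if, up to a monomial $\pm q^d$, it is in
the image of Seidel's representation. The torus cannot be dropped from Theorem \ref{main},
nor from condition (v). On the Grassmannian of planes in $\C^5$, the quantum Pieri rule
gives
$$\sigma_1*(\sigma_{3,1}-\sigma_{2,2})=q,$$
so the hyperplane class is invertible in $QH^*(X)_{loc}$, although it is not a Seidel class.
We have not determined the non-equivariant group $QH^*(X)_{loc}^\times$. In particular we do
not know whether the torsion subgroup of $QH^*(X)_{loc}^\times/\{\pm q^d\}$ is always reduced
to $\pi_1(\aut(X))$.
\end{rema}

\end{document}
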